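\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\title{Rooks and hypergraphs without exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of F\"uredi and Gerbner:
for $k\ge r\ge 3$, the Tur\'an number of their hypergraph $Q_k(r)$ is
$\Theta(n^{k-1})$ if $k\le 2r-2$, while it is $o(n^{k-1})$ but at least
$n^{k-1-o(1)}$ if $k\ge 2r-1$.

We read the problem as one about rooks on a $k$-dimensional board. One lower
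bound is then given by a hyperplane and the other by a sphere. The appeal to the
hypergraph removal lemma is replaced by a single short induction, which needs
only textbook measure theory.
\end{abstract}

\maketitle

\section{Notation, boards and rooks}

Put $[n]=\{1,\dots,n\}$. A \emph{$k$-graph} is a family of $k$-element sets,
called edges. The \emph{Tur\'an number} $\ex(n,F)$ of a $k$-graph $F$ is the
largest size of a $k$-graph on $n$ vertices with no copy of $F$. In asymptotic
statements $n\to\infty$ and the other parameters are fixed.

For a finite set $X$, we call $X^k$ a \emph{board} and its elements
\emph{cells}. A \emph{line in direction $i$} is obtained by fixing all
coordinates except the $i$th. Let $R\subseteq X^k$ be a set of cells, called
\emph{rooks}. A cell $x$, occupied or not, is \emph{attacked in direction $i$}
if the line through $x$ in direction $i$ contains a rook other than $x$. We call
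$R$ \emph{$r$-safe} if every cell is attacked in fewer than $r$ directions.

\section{Tur\'an functions with and without exponents}

A Tur\'an function \emph{has an exponent} if it is $\Theta(n^\alpha)$ for some
real $\alpha$. Bukh and Conlon~\cite{bc} realized every rational
$\alpha\in(1,2)$ by forbidding a finite family of graphs. For hypergraphs, see
Frankl~\cite{frankl} and Fitch~\cite{fitch}.

The classical example without an exponent is due to Ruzsa and
Szemer\'edi~\cite{rsz}. The largest $3$-graph with no three edges on six
vertices has size $o(n^2)$, but at least $n^{2-o(1)}$. Erd\H os, Frankl and
R\"odl~\cite{efr} and Alon and Shapira~\cite{as} found analogues in higher
uniformities. These examples forbid several hypergraphs at once.

\section{One forbidden hypergraph}

Frankl and F\"uredi~\cite{ff} showed that one forbidden hypergraph is enough,
namely $\{12346,12457,12358\}$. F\"uredi and Gerbner~\cite{fg} placed this
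example, as $Q_5(3)$, in the following family.

\begin{defi}\label{def}
Take a $k$-set $A\cup B$ with $|A|=k-r$ and $B=\{b_1,\dots,b_r\}$, and $r$
further vertices $c_1,\dots,c_r$. The $k$-graph $Q_k(r)$ has $r$ edges. The
$i$th edge arises from $A\cup B$ by replacing $b_i$ with $c_i$.
\end{defi}

\begin{theorem}[F\"uredi and Gerbner~\cite{fg}]\label{main}
Let $k\ge r\ge3$. For $k\le 2r-2$ we have $\ex(n,Q_k(r))=\Theta(n^{k-1})$.
For $k\ge 2r-1$ we have $\ex(n,Q_k(r))=o(n^{k-1})$, and there is no $\eps>0$
with $\ex(n,Q_k(r))=O(n^{k-1-\eps})$.
\end{theorem}

We prove the theorem in four parts.
\begin{itemize}
\item[(a)] $\ex(n,Q_k(r))=O(n^{k-1})$.
\item[(b)] $\ex(n,Q_k(r))=\Omega(n^{k-1})$ when $k\le 2r-2$.
\item[(c)] $\ex(n,Q_k(r))=o(n^{k-1})$ when $k\ge 2r-1$.
\item[(d)] $\ex(n,Q_k(r))=\Omega(n^{k-1-2/d})$ for every positive integer $d$.
\end{itemize}

The proof in~\cite{fg} quotes the hypergraph removal
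lemma~\cite{gowers,nrs,rs}, the existence of large packings, Bertrand's
postulate, and Behrend-type sets avoiding a family of equations modulo a prime.
We quote none of these. The reduction of (c) to Lemma~\ref{key} follows the idea
of~\cite{fg}, and our constructions grew out of the ones given there. What
changes is that the constructions are now checked in a few lines, and that
Lemma~\ref{key} is proved directly.

Section~\ref{sec:tools} translates the problem to rooks, and
Section~\ref{sec:key} proves Lemma~\ref{key}. Parts (a) and (c) are in
Section~\ref{sec:upper}, part (b) is in Section~\ref{sec:poly}, and part (d) is
in Section~\ref{sec:sphere}. Section~\ref{sec:last} explains why no proof can
bypass Lemma~\ref{key}.

\section{The translation to rooks}\label{sec:tools}

Let $f(n)$ be the largest size of an $r$-safe subset of $[n]^k$. Related
forbidden ``stars'' in grids are studied in~\cite{lps,fkm}.

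\begin{lemma}\label{dict}
If $k\ge r\ge 3$ and $km\le n$, then $f(m)\le\ex(n,Q_k(r))\le k^kf(n)$.
\end{lemma}

\begin{proof}
View a cell $x\in X^k$ as the set $\{(1,x_1),\dots,(k,x_k)\}$. Sets of rooks
then become $k$-partite $k$-graphs with parts $\{i\}\times X$. A cell attacked
in $r$ directions gives a copy of $Q_k(r)$, whose edges are $r$ attacking rooks.
Conversely, take a copy of $Q_k(r)$. As $r\ge3$, any two vertices of $A\cup B$
lie in a common edge, so $A\cup B$ is a cell. Each $c_i$ must lie in the part of
$b_i$, so this cell is attacked in $r$ directions. Thus $r$-safe means
$Q_k(r)$-free, and the first inequality follows.

For the second, color the vertices of an extremal $k$-graph at random with $k$
colors, as in~\cite{ek}. Each edge receives all the colors with probability at
least $k^{-k}$, and the edges that do so form a $k$-partite $k$-graph.
\end{proof}

\section{The Frankl--R\"odl bound by a direct induction}\label{sec:key}

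The next statement was conjectured, in the language of hypergraphs, by Frankl
and R\"odl~\cite{fr}. It is usually deduced from the removal lemma.

\begin{lemma}\label{key}
Let $r\ge3$. If $R_n\subseteq[n]^r$ is $r$-safe and has at most one rook on each
line, then $|R_n|=o(n^{r-1})$.
\end{lemma}

Our proof is a condensed form of Tao's infinitary method~\cite{tao}. The limit
measures are as in Elek and Szegedy~\cite{es}; see also Towsner~\cite{towsner}.
Claim~\ref{indep} is a case of the relative independence used in these works,
and Claim~\ref{null} is modeled on Austin's infinitary removal
lemma~\cite{austin}. The inductions of Tao and Austin go level by level and use
several kinds of reduction. Here one set is deleted at a time, always by the
same step.

We use Carath\'eodory's extension theorem, the monotone class theorem,
conditional expectation, and the fact that measurable sets can be approximated
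in measure by members of a generating algebra.

\medskip\noindent\emph{Two measures.}
Suppose that $|R_n|\ge cn^{r-1}$ for some $c>0$ and all $n$ in an infinite set
$N$. Let $W$ be the disjoint union of the boards $[n]^r$, $n\in N$. Taking
limits along a fixed nonprincipal ultrafilter on $N$, define for $Y\subseteq W$
\[
 \mu(Y)=\lim\frac{|Y\cap[n]^r|}{n^r},\qquad
 \nu(Y)=\lim\frac{|Y\cap R_n|}{n^{r-1}}.
\]
Both are finitely additive and at most $1$. Identify the Boolean algebra of
subsets of $W$ with the algebra of clopen subsets of the Stone--\v Cech
compactification $\Omega=\beta W$. By compactness, a clopen set is never a
disjoint union of infinitely many nonempty clopen sets. So by Carath\'eodory's
theorem, $\mu$ and $\nu$ extend to measures on the generated $\sigma$-algebra.
All integrals and conditional probabilities below refer to the probability
measure $\mu$.

For $S\subseteq[r]$, let $\cA_S$ be the algebra of those $Y\subseteq W$ for
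which, on each board, membership depends only on the coordinates in $S$. Let
$\cZ_i$ be the $\sigma$-algebra generated by $\cA_{[r]\setminus\{i\}}$. Then
\begin{equation}\label{dom}
 \nu(Y)\le\mu(Y)\qquad\text{for all }Y\in\cZ_i .
\end{equation}
Indeed, a member of $\cA_{[r]\setminus\{i\}}$ is a union of lines in direction
$i$, and a line of $[n]^r$ has $n$ cells and at most one rook. The monotone
class theorem extends the inequality to $\cZ_i$.

A \emph{down-set} is a family $\cD$ of proper subsets of $[r]$ that is closed
under taking subsets. Let $\sigma(\cD)$ be the $\sigma$-algebra generated by the
$\cA_S$ with $S\in\cD$. Put $\cD_i=\{S\in\cD:i\notin S\}$, so that
$\sigma(\cD_i)\subseteq\cZ_i$.

\begin{clm}\label{indep}
If $\cD$ is a down-set and $Y\in\cZ_i$, then
$\int_T\mu(Y\mid\sigma(\cD_i))=\mu(T\cap Y)$ for every $T\in\sigma(\cD)$.
\end{clm}

\begin{proof}
The function $h=1_Y-\mu(Y\mid\sigma(\cD_i))$ is bounded and $\cZ_i$-measurable,
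and it has integral zero on every member of $\sigma(\cD_i)$. We need
$\int_Th=0$. By approximation we may assume that $T$ is a finite Boolean
combination of members of the $\cA_S$, $S\in\cD$. Given $\eps>0$, choose a
linear combination $g$ of indicators of members of $\cA_{[r]\setminus\{i\}}$
with $\int|h-g|<\eps$.

On each board, choose the layer $x_i=a$ that contributes most to
$\sum_{x\in T}g(x)$. Let $T^*$ consist of the cells that land in $T$ when their
$i$th coordinate is reset to $a$. Since $g$ does not depend on $x_i$, we have
$\int_Tg\le\int_{T^*}g$. Taking preimages under this resetting respects Boolean
operations and maps $\cA_S$ into $\cA_{S\setminus\{i\}}$, so
$T^*\in\sigma(\cD_i)$. Hence $\int_Th\le\int_{T^*}h+2\eps=2\eps$. The same
argument applies to $-h$.
\end{proof}

\begin{clm}\label{null}
Let $\cD$ be a down-set, let $E_i\in\sigma(\cD_i)$ for $i\in[r]$, and put
$E=E_1\cap\dots\cap E_r$. If $\mu(E)=0$, then $\nu(E)=0$.
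\end{clm}

\begin{proof}
We use induction on $|\cD|$. If $\cD=\emptyset$, then
$E\in\{\emptyset,\Omega\}$ and the claim is clear. Otherwise let $S$ be a
maximal member of $\cD$, and let $\cD'=\cD\setminus\{S\}$. For $i\in S$ we
already have $E_i\in\sigma(\cD'_i)$. For $i\notin S$, the $\sigma$-algebra
$\sigma(\cD_i)$ is generated by $\cA_S$ and $\sigma(\cD'_i)$. So, given
$\eps>0$, there are a finite partition $\cP\subseteq\cA_S$ of $\Omega$ and sets
$F_{i,P}\in\sigma(\cD'_i)$ such that
\begin{equation}\label{approx}
 \sum_{P\in\cP}\mu\bigl(P\cap(E_i\triangle F_{i,P})\bigr)<\eps
 \qquad\text{for each }i\notin S.
\end{equation}
For $P\in\cP$ we replace $E_i$ by the region where it fills most of $P$:
\begin{equation}\label{good}
 G_{i,P}=\bigl\{\,r\,\mu(P\setminus E_i\mid\sigma(\cD'_i))
 <\mu(P\mid\sigma(\cD'_i))\,\bigr\}\qquad(i\notin S).
\end{equation}
For $i\in S$ put $G_{i,P}=E_i$. Then $G_{i,P}\in\sigma(\cD'_i)$ for all $i$.
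Let $G_P=\bigcap_{i=1}^rG_{i,P}\in\sigma(\cD')$.

First, $\mu(G_P)=0$. Suppose not, and integrate the inequality in~\eqref{good}
over $G_P$. As $P$ and $P\setminus E_i$ belong to $\cZ_i$, Claim~\ref{indep} for
$\cD'$ gives
\[
 \mu\bigl((G_P\cap P)\setminus E_i\bigr)<\tfrac1r\,\mu(G_P\cap P)
 \qquad(i\notin S).
\]
There is at least one such $i$, and $G_P\subseteq E_i$ for the others. Summing,
we get $\mu((G_P\cap P)\setminus E)<\mu(G_P\cap P)$, contrary to $\mu(E)=0$.
So $\mu(G_P)=0$, and the induction hypothesis gives $\nu(G_P)=0$.

Second, the replacement loses little. Let $i\notin S$. On the set
$F_{i,P}\setminus G_{i,P}\in\sigma(\cD'_i)$ the inequality in~\eqref{good}
fails. Integrating over this set yields
$\mu((P\cap F_{i,P})\setminus G_{i,P})\le r\,\mu((P\cap F_{i,P})\setminus E_i)$,
and therefore
\begin{equation}\label{loss}
 \mu\bigl((P\cap E_i)\setminus G_{i,P}\bigr)
 \le r\,\mu\bigl(P\cap(E_i\triangle F_{i,P})\bigr).
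\end{equation}

Now $E\cap P$ is covered by $G_P$ and the sets
$(P\cap E_i)\setminus G_{i,P}\in\cZ_i$ with $i\notin S$. By \eqref{dom},
\eqref{loss} and~\eqref{approx},
\[
 \nu(E)\le\sum_{i\notin S}\sum_{P\in\cP}
 \mu\bigl((P\cap E_i)\setminus G_{i,P}\bigr)\le r^2\eps .
\]
Since $\eps$ was arbitrary, $\nu(E)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $\cD$ consist of all proper subsets of $[r]$. Let $E_i\subseteq W$ be the
union of the lines in direction $i$ that contain a rook. An empty cell of
$E=\bigcap E_i$ would be attacked in all $r$ directions, so $E$ is exactly the
set of rooks. As $cn^{r-1}\le|R_n|\le n^{r-1}$, we have $\mu(E)=0$ and
$\nu(E)\ge c$. This contradicts Claim~\ref{null}.
\end{proof}

\section{Proof of Theorem~\ref{main}, the two upper bounds}\label{sec:upper}

By Lemma~\ref{dict} it is enough to bound an $r$-safe set $R\subseteq[n]^k$.
Every rook is attacked in at most $r-1$ directions, so it is alone on at least
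$k-r+1\ge1$ of its lines. The board has $kn^{k-1}$ lines, hence
$|R|\le kn^{k-1}$. This is (a).

If $k\ge2r-1$, every rook is alone on at least $r$ lines. So $R$ is the union of
the sets $R_I$, where $I$ runs over the $r$-subsets of $[k]$ and $R_I$ consists
of the rooks that are alone in all directions of $I$. Fixing the coordinates
outside $I$ cuts the board into $n^{k-r}$ copies of $[n]^r$. Apply
Lemma~\ref{key} to the copy containing the most rooks of $R_I$. We obtain
$|R|\le\binom kr n^{k-r}\cdot o(n^{r-1})=o(n^{k-1})$, which is (c). \qed

\section{Proof of Theorem~\ref{main}, a hyperplane for the polynomial range}
\label{sec:poly}

Let $k\le2r-2$ and $m=\lfloor n/k\rfloor$. Put rooks on the $m^{k-1}$ cells of
$\mathbb Z_m^k$ with
\[
 x_1+\dots+x_{r-1}=0.
\]
An empty cell can be attacked only in the first $r-1$ directions. An occupied
cell can be attacked only in the other $k-r+1\le r-1$ directions. So this set is
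$r$-safe, and Lemma~\ref{dict} gives (b). \qed

\section{Proof of Theorem~\ref{main}, a sphere for the non-polynomial range}
\label{sec:sphere}

We apply the sphere idea of Behrend~\cite{behrend} directly to the two linear
forms used in~\cite{fg}. (For another direct use of spheres in problems of this
kind, see Gowers and Janzer~\cite{gj}.)

Let $m=\lfloor(n/k)^{1/d}\rfloor$ and $X=[m]^d\subseteq\mathbb Z^d$. For a cell
$x\in X^k$ put
\[
 u(x)=x_1+x_2+\dots+x_k,\qquad v(x)=x_1+2x_2+\dots+kx_k .
\]
Then $u(x)\in[km]^d$ and $\|v(x)\|^2\in[dk^4m^2]$. Hence, for some $a$ and
$\rho$, the set $R=\{x:u(x)=a,\ \|v(x)\|^2=\rho\}$ has size at least
\[
 \frac{m^{dk}}{(km)^d\cdot dk^4m^2}=\Omega(n^{k-1-2/d}).
\]

Fix a cell $x$ and let $w=a-u(x)$. If a rook $y$ attacks $x$ in direction $i$,
then $y_i-x_i=w$. So $w\ne0$, and
\[
 \|v(x)+iw\|^2=\|v(y)\|^2=\rho .
\]
This is a quadratic equation for $i$ with leading coefficient $\|w\|^2>0$, so it
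has at most two solutions. Thus $R$ is $3$-safe, and hence $r$-safe.
Lemma~\ref{dict} gives (d), and Theorem~\ref{main} is proved. \qed

\section{A remark on the case $k=2r-1$}\label{sec:last}

Let $R_n$ be as in Lemma~\ref{key}. Following the last construction
of~\cite{fg}, consider $R_n\times[n]^{r-1}\subseteq[n]^{2r-1}$. An occupied cell
is attacked only in the last $r-1$ directions. An empty cell is attacked only in
the first $r$ directions, and not in all of them. So this set is $r$-safe, and
the case $k=2r-1$ of Theorem~\ref{main} implies Lemma~\ref{key}. That lemma in
turn implies Szemer\'edi's theorem for progressions of length $r$, by~\cite{fr}.
Every proof of Theorem~\ref{main} must therefore prove or quote a result at
least as strong as the one in Section~\ref{sec:key}.

\end{document}
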